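\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Ch}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Borel subalgebras and maximal closed generalized flags]{Borel subalgebras of root-reductive Lie algebras and maximal closed generalized flags}
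\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dan-Cohen proved that every Borel subalgebra of an infinite-dimensional indecomposable root-reductive Lie algebra is the simultaneous stabilizer of Borel generalized flags in the standard representations. This paper gives a short proof, based on the finite-dimensional theorems of Lie and Engel and on the choice of an operator of least rank. The proof shows more: the flags can be taken to be maximal closed.

The same method recovers the classification of the Borel subalgebras of $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$. It also shows that for any root-reductive $\g$, intersecting with $[\g,\g]$ is a bijection from the Borel subalgebras of $\g$ to those of $[\g,\g]$, which answers a question of Dan-Cohen.
\end{abstract}

\maketitle

\section{Introduction}

In a finite-dimensional general linear Lie algebra, Lie's theorem identifies the Borel subalgebras with the stabilizers of full flags. For a root-reductive Lie algebra, a Borel subalgebra means a maximal locally solvable subalgebra, and flags must be replaced by generalized flags. Dimitrov and Penkov \cite{DP2} showed that the Borel subalgebras of $\fgl_\infty$ are the stabilizers of maximal closed generalized flags. Dan-Cohen \cite[Theorem 3.1]{D} then described the Borel subalgebras of any infinite-dimensional indecomposable root-reductive Lie algebra as simultaneous stabilizers of flags from a wider class, the Borel generalized flags. The purpose of this paper is to simplify the proof of her theorem.

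The proof in \cite{D} starts from a maximal chain of closed stable subspaces and allows it to have gaps of infinite dimension. Each such gap is filled with a second maximal chain, whose quotients are controlled by an infinite-dimensional form of Lie's theorem, quoted from a manuscript of Dimitrov and Penkov. Local solvability of the stabilizer is obtained from a further refinement and a tensor formula for stabilizers. Hennig \cite{H} later used ultraproducts to prove an infinite-dimensional Lie theorem for all integrable modules. It produces maximal generalized flags, but says nothing about closures.

The observation of this paper, Lemma \ref{gap}, is that the infinite-dimensional gaps do not exist. Hence the first chain already gives the required flag. The second chain, the infinite-dimensional Lie theorem, and the stabilizer formula all become unnecessary. The result is Theorem \ref{main}, which is Dan-Cohen's theorem with the stronger conclusion that the flags are maximal closed. That conclusion was obtained in \cite[Proposition 3.8]{D} for the three simple algebras. The whole proof is in Section \ref{mainsection}. Apart from the structural facts needed to state the theorem, it uses Zorn's lemma and the finite-dimensional theorems of Lie and Engel.

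The rest of the paper contains applications and plays no part in that proof. Theorem \ref{simple} recovers, with one argument, the three classification theorems \cite[Theorems 4.3, 4.10, 4.16]{D}. Theorem \ref{correspondence} states that every Borel subalgebra of a root-reductive Lie algebra $\g$ meets $[\g,\g]$ in a Borel subalgebra of $[\g,\g]$. This was left open in \cite[Section 4.6]{D}, where counterexamples were conjectured to exist. I know of no earlier answer.

Several ideas are borrowed. The passage from a chain to a generalized flag is from \cite{DP2}. The choice of a maximal chain of closed stable subspaces and the final appeal to maximality are from \cite{D}. Finding invariant subspaces by means of an operator of least rank is a standard device in the theory of simultaneous triangularization, for which see \cite{RR}. The contribution here is to apply it to the closed subspaces of a standard representation. Results of \cite{D} are numbered as in the arXiv version, and none of them is used in the proofs.

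\section{Preliminaries}

\subsection{Closed subspaces}

Let $\langle\cdot,\cdot\rangle : V\times V_*\to\C$ be a nondegenerate pairing of countable-dimensional complex vector spaces, and regard $V_*$ as a subspace of $V^*$. The \emph{closure} of a subspace $F\subset V$ is $\overline F:=F^{\perp\perp}$. Thus $F$ is \emph{closed} exactly when it is an intersection of kernels of elements of $V_*$, and intersections of closed subspaces are closed. Call $T\in\End(V)$ \emph{continuous} if $\varphi\circ T\in V_*$ for all $\varphi\in V_*$. The continuous operators form an associative algebra. Two elementary facts will be used.

\begin{itemize}
\item[(C1)] If $T$ is continuous, then preimages under $T$ of closed subspaces are closed. Consequently $T\overline F\subset\overline{TF}$ for every subspace $F$.
\item[(C2)] If $F$ is closed, then so is $F+\C v$ for any $v \in V$. In particular, finite-dimensional subspaces are closed.
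\end{itemize}

The first is immediate from the definitions. For the second, assume $v\notin F$ and choose $\varphi\in F^\perp$ with $\varphi(v)=1$. Then $F+\C v$ is the preimage of $F$ under the continuous operator $w\mapsto w-\varphi(w)v$.

\subsection{Root-reductive Lie algebras}

A \emph{root-reductive} Lie algebra is a union $\g=\bigcup_i\g_i$ of nested finite-dimensional reductive Lie algebras, with Cartan subalgebras $\h_i=\h_{i+1}\cap\g_i$, such that each root space of $\g_i$ is a root space of $\g_{i+1}$. Every finite subset of $\g$ lies in a finite-dimensional subalgebra. A subalgebra of $\g$ is \emph{locally solvable} if its finite-dimensional subalgebras are solvable, and \emph{Borel} if it is maximal with this property.

By \cite{DP1}, one has $[\g,\g]=\bigoplus_m\s_m$, where each ideal $\s_m$ is either finite-dimensional simple or one of $\fsl_\infty$, $\fso_\infty$, $\fsp_\infty$. Here $\fsl_\infty=\fsl(V,V_*)$ consists of the traceless operators in $V\otimes V_*$. The algebras $\fso_\infty=\fso(V)$ and $\fsp_\infty=\fsp(V)$ consist of the skew operators in $V\otimes V$, where $V_*=V$ and the pairing is symmetric or antisymmetric, respectively. A finite-dimensional simple ideal is a direct summand of $\g$, so none occurs if $\g$ is infinite-dimensional and indecomposable.

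For infinite-dimensional $\s_m$, let $V_m$ be its natural module, with the other summands acting by zero. This action of $[\g,\g]$ extends to $\g$; see \cite[Proposition 4.2]{DPS}. (In a weight basis, a complement to $[\g,\g]$ inside $\bigcup_i\h_i$ acts by infinite diagonal matrices. This does not require $\g$ to be indecomposable.) The modules $V_m$, with any choice of extensions, are the \emph{standard representations} of $\g$. Each standard representation $V$ has the following properties.

\begin{itemize}
\item[(R1)] Every element of $\g$ acts continuously on $V$.
\item[(R2)] Every element of $[\g,\g]$ acts with finite rank on $V$.
\item[(R3)] Every $X\in\g$ has an eigenvector in each nonzero $X$-stable subquotient of $V$.
\end{itemize}

Property (R2) holds by construction. For (R1), note that $V_*$ is the span of the functionals $\psi Y$ with $\psi\in V^*$ and $Y\in[\g,\g]$, and that $(\psi Y)X=(\psi X)Y-\psi[X,Y]$. For (R3), note that $V=[\g,\g]V$. So any $v\in V$ lies in $[\fk,\fk]V$ for some finite-dimensional subalgebra $\fk$ containing $X$. This space is $X$-stable and finite-dimensional, so $X$ acts locally finitely.

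\subsection{Generalized flags}\label{flags}

Let $M\subset V$ be a closed subspace. The reader interested only in Theorem \ref{main} may take $M=V$ throughout. A \emph{pair} in a chain of subspaces consists of members $F'\subsetneq F''$ with no member strictly between them. A \emph{generalized flag in $M$} is a chain $\F$ of subspaces of $M$ such that every member belongs to a pair, and every nonzero $v\in M$ lies in $F''_v\setminus F'_v$ for a (necessarily unique) pair $F'_v\subset F''_v$. We call $\F$ \emph{maximal closed} if every pair satisfies
\begin{equation}\label{mc}
\overline{F'}=F'',\qquad\text{or}\qquad F'\text{ is closed and }\dim F''/F'=1.
\end{equation}
By (C2), $F''$ is closed in both cases. For $M=V$, this is the description of maximal closed generalized flags given in \cite[Section 2.3]{D}.

The wider class used in \cite{D} is defined as follows. Begin with a generalized flag in $V$ in which each pair either satisfies \eqref{mc}, or consists of closed subspaces with $\dim F''/F'=\infty$. Subdivide each pair of the latter kind into pairs $G'\subset G''$ with $\dim G''/G'=1$ and $\overline{G'}=F''$. The generalized flags obtained in this way are called \emph{Borel}. In particular, every maximal closed generalized flag in $V$ is Borel, as there is nothing to subdivide.

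\section{Subspaces stable under a locally solvable subalgebra}

In this section $\g$ is a root-reductive Lie algebra, $V$ is one of its standard representations, and $\fb\subset\g$ is a locally solvable subalgebra.

\subsection{Generalized flags in the standard representations}\label{mainsection}

\begin{thm}\label{main}
Let $\g$ be infinite-dimensional and indecomposable, and let $\fb$ be a Borel subalgebra of $\g$. Then there are maximal closed (hence Borel) generalized flags $\F_m$ in the standard representations $V_m$ whose simultaneous stabilizer in $\g$ is $\fb$.
\end{thm}

The theorem rests on the following two lemmas.

\begin{lemma}\label{rank}
Let $W$ be a subquotient of the $\fb$-module $V$, and let $A\subset\End(W)$ be the unital associative algebra generated by the action of $\fb$. If $A$ is not commutative, then $TAT=0$ for some nonzero $T\in A$.
\end{lemma}

\begin{proof}
Let $I\neq 0$ be the two-sided ideal of $A$ generated by the action of $[\fb,\fb]$. Any $S\in I$ is a sum of products of elements of some finite-dimensional subalgebra $\fk\subset\fb$, where each product has a factor in $[\fk,\fk]$. Hence $S$ maps $W$ into the $\fk$-submodule $[\fk,\fk]W$, which is finite-dimensional by (R2). By Lie's theorem, $S$ is strictly triangular on this submodule. So every element of $I$ is nilpotent and has finite rank.

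Choose a nonzero $T\in I$ of least rank, and let $a\in A$. The nilpotent operator $Ta$ maps $TW$ into a proper subspace of $TW$. Thus $TaT\in I$ has smaller rank than $T$, and so $TaT=0$.
\end{proof}

\begin{lemma}\label{gap}
Let $F'\subsetneq F''$ be closed $\fb$-stable subspaces of $V$, with no closed $\fb$-stable subspace strictly between them. Then $\dim F''/F'=1$.
\end{lemma}

\begin{proof}
Put $W:=F''/F'$, and let $A$ be as in Lemma \ref{rank}. By (R1) and (C1), the kernel of any element of $A$ has closed preimage in $F''$. Therefore a nonzero $\fb$-stable intersection of such kernels must be all of $W$.

If $TAT=0$ with $0\neq T\in A$, then $\bigcap_{a\in A}\ker(Ta)$ is $\fb$-stable and contains $TW\neq0$. So it equals $W$, and taking $a=1$ gives $T=0$, a contradiction. By Lemma \ref{rank}, $A$ is commutative.

Each $X\in\fb$ has a nonzero eigenspace in $W$ by (R3). This eigenspace is $\fb$-stable, hence equal to $W$. So $\fb$ acts on $W$ by scalars. For $v\in F''\setminus F'$, the subspace $F'+\C v$ is then $\fb$-stable, and it is closed by (C2). Thus it equals $F''$.
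\end{proof}

\begin{prop}\label{existence}
Every closed $\fb$-stable subspace $M\subset V$ has a $\fb$-stable maximal closed generalized flag.
\end{prop}

\begin{proof}
Take a maximal chain $\Ch$ of closed $\fb$-stable subspaces of $M$. It contains $0$ and $M$. For nonzero $v\in M$, put
$$F'_v:=\bigcup_{v\notin C\in\Ch}C,\qquad F''_v:=\bigcap_{v\in C\in\Ch}C.$$
Two nonzero vectors either lie in the same members of $\Ch$, and so give the same pair, or can be named $v,w$ so that $F''_v\subset C\subset F'_w$ for some $C\in\Ch$. Hence these $\fb$-stable subspaces form a generalized flag in $M$.

A closed $\fb$-stable subspace between $F'_v$ and $F''_v$ is comparable with every member of $\Ch$. It therefore belongs to $\Ch$, and so equals $F'_v$ or $F''_v$. Since $F''_v$ is closed and $\overline{F'_v}$ is $\fb$-stable by (C1), this applies to $\overline{F'_v}$. So either $\overline{F'_v}=F''_v$, or $F'_v$ is closed. In the second case Lemma \ref{gap} gives $\dim F''_v/F'_v=1$.
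\end{proof}

\begin{lemma}\label{nilpotent}
If a subalgebra $\fk\subset\g$ stabilizes a maximal closed generalized flag in a closed subspace $M\subset V$, then every $X\in[\fk,\fk]$ is nilpotent on $M$.
\end{lemma}

\begin{proof}
We claim that $XF''\subset F'$ for every pair. This is clear if $\dim F''/F'=1$. If $\overline{F'}=F''$, then $XF''\subset\overline{XF'}=XF'\subset F'$, because $XF'$ is finite-dimensional and hence closed. Thus $Xv\in F'_v$ for every nonzero $v\in M$, and $X$ has no nonzero eigenvalue on $M$. Having finite rank, it is nilpotent there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{existence}, $\fb$ stabilizes a maximal closed generalized flag $\F_m$ in each $V_m$. Let $\p\supset\fb$ be the simultaneous stabilizer of these flags, and let $\fk\subset\p$ be a finite-dimensional subalgebra. The algebra $[\g,\g]$ acts faithfully on $\bigoplus_mV_m$, and each of its elements kills all but finitely many $V_m$. By Lemma \ref{nilpotent}, every $X\in[\fk,\fk]$ is a nilpotent operator on $\bigoplus_m V_m$, so $\ad X$ is nilpotent on $[\fk,\fk]$. By Engel's theorem $[\fk,\fk]$ is nilpotent, so $\fk$ is solvable. Hence $\p$ is locally solvable, and the maximality of $\fb$ gives $\fb=\p$.
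\end{proof}

\subsection{Isotropic subspaces}

Suppose now that the summand $\s$ of $[\g,\g]$ belonging to $V$ is $\fso(V)$ or $\fsp(V)$. By (R1), each $X\in\g$ has an adjoint $X^*$ on $V$. The operator $X+X^*$ commutes with $\s$, so it is a scalar $\chi(X)$, and $\chi$ vanishes on $[\g,\g]$. Twisting $V$ by the character $-\chi/2$ changes no stable subspace, so we may assume that $\g$ acts by skew operators.

The next proposition extends \cite[Propositions 3.2 and 3.5]{D}, which treat the case $\g=\s$.

\begin{prop}\label{isotropic}
Some maximal isotropic subspace of $V$ is $\fb$-stable.
\end{prop}

\begin{proof}
Let $M$ be maximal among the $\fb$-stable isotropic subspaces. It is closed, since $\overline M$ is again $\fb$-stable and isotropic. The module $W:=M^\perp/M$ thus has a nondegenerate invariant form and no nonzero isotropic submodule. In particular, $N\cap N^\perp=0$ for every submodule $N\subset W$. Let $A$ be as in Lemma \ref{rank}. It is closed under taking adjoints.

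Suppose $T\in A$ satisfies $TAT=0$, and let $N$ be the submodule generated by $TW$. Then $TN=0$, so $T^*N\subset N\cap N^\perp=0$. This in turn gives $TW\subset N\cap N^\perp=0$. By Lemma \ref{rank}, $A$ is commutative.

If $X\in\fb$ and $XW\neq0$, then by (R3) the submodule $XW\cap\ker(X-\lambda)$ is nonzero for some $\lambda$. It is isotropic: since $X$ is skew, $\ker(X-\lambda)$ is isotropic for $\lambda\neq0$, and $XW$ is orthogonal to $\ker X$. This is impossible, so $\fb$ acts on $W$ by zero. Every isotropic subspace containing $M$ is therefore $\fb$-stable, and hence equals $M$.
\end{proof}

\section{Borel subalgebras}

\subsection{Borel subalgebras of $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$}

Let $\s$ be one of $\fsl(V,V_*)$, $\fso(V)$, and $\fsp(V)$. Write $\St_\F$ for the stabilizer of $\F$ in $\s$.

\begin{defn}
An \emph{$\s$-flag} is a maximal closed generalized flag in $M$, where $M=V$ if $\s=\fsl(V,V_*)$, and $M$ is some maximal isotropic subspace of $V$ otherwise. Two distinct $\fso(V)$-flags are \emph{twins} if they differ only in their last pairs $L\subset M$ and $L\subset N$, where $L$ is closed and $\dim L^\perp/L=2$.
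\end{defn}

For $\fso(V)$ and $\fsp(V)$, the $\s$-flags are the maximal closed isotropic generalized flags of \cite{D}, which is also the source of the notion of twins. Twins have the same stabilizer, because $M/L$ and $N/L$ are the two isotropic lines of $L^\perp/L$, and $\fso(L^\perp/L)$ preserves each of them.

Let $\F$ be an $\s$-flag in $M$. For $x\in M$ and $y\in V_*$, define
$$X_{x,y}\,v:=\begin{cases}\langle v,y\rangle x&\text{if }\s=\fsl(V,V_*),\\ \langle v,y\rangle x-\langle x,v\rangle y&\text{otherwise.}\end{cases}$$
In all cases $X_{x,y}\,v=\langle v,y\rangle x$ for $v\in M$. If $F\in\F\cup\{M\}$, $x\in F$, and $y\in F^\perp$, then $X_{x,y}$ lies in $\s$, kills $F$, and maps $M$ into $F$. Hence $X_{x,y}\in\St_\F$.

The next two statements streamline the computations in \cite[Section 4]{D}; compare also \cite[Lemma 3.1]{DCP}.

\begin{lemma}\label{stable}
If $U\subset M$ is closed and $\St_\F$-stable, then $F''_u\subset U$ for every nonzero $u\in U$.
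\end{lemma}

\begin{proof}
Let $0\neq x\in F'_u$. The closed subspace $F''_x$ does not contain $u$, so some $y\in(F''_x)^\perp$ has $\langle u,y\rangle=1$. Then $x=X_{x,y}\,u\in U$. Therefore $U$ contains $\overline{F'_u}+\C u$, which is $F''_u$ by \eqref{mc}.
\end{proof}

\begin{prop}\label{unique}
If $\F$ and $\G$ are $\s$-flags with $\St_\F\subset\St_\G$, then they are equal or twins. In particular, $\St_\F=\St_\G$.
\end{prop}

\begin{proof}
Let $\F$ be a flag in $M$ and $\G$ a flag in $N$. Suppose first that $M=N$. Lemma \ref{stable} gives $F''_w\subset G''_w$ for all nonzero $w\in M$. Fix a nonzero $u\in M$. If $0\neq w\in G'_u$, then $u\notin G''_w$, so $u\notin F''_w$, and so $w\in F'_u$. Hence $G'_u\subset F'_u$, and $G''_u=\overline{G'_u}+\C u\subset F''_u$. Thus $F''_u=G''_u$ for all $u$. Since $F'_u$ is the union of $0$ and those $F''_w$ which do not contain $u$, and likewise for $\G$, we have $\F=\G$.

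Suppose next that $M\neq N$. Both are then maximal isotropic, so $M+N$ is not isotropic, and there exist $x\in M$ and $u\in N$ with $\langle x,u\rangle=1$. Note that $x\notin N$. For every $y\in M^\perp$,
$$\langle u,y\rangle x-y=X_{x,y}\,u\in N.$$
In the symplectic case, $y=x$ gives $-2x\in N$, a contradiction. So $\s=\fso(V)$.

The same formula shows that $L:=M^\perp\cap u^\perp$ is contained in $N$. Hence $M^\perp=L\oplus\C x$ is isotropic, so $M^\perp=M$ and $L=M\cap N$. If $v\in L^\perp$, then $v-\langle x,v\rangle u\in M^\perp$. Thus $L^\perp=L\oplus\C x\oplus\C u$, and $N=L\oplus\C u$. Lemma \ref{stable}, applied to $L$, gives $L\subset F'_x$. So $L\subset M$ is the last pair of $\F$. Replacing $M$ by $N$ produces a twin of $\F$, whose stabilizer is $\St_\F$. By the first case, this twin is $\G$.
\end{proof}

\begin{thm}\label{simple}
The Borel subalgebras of $\s$ are exactly the stabilizers of $\s$-flags. Two distinct $\s$-flags have the same stabilizer if and only if $\s=\fso(V)$ and they are twins.
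\end{thm}

\begin{proof}
We first check that $\St_\F$ is locally solvable for an $\s$-flag $\F$ in $M$. Let $\fk\subset\St_\F$ be a finite-dimensional subalgebra and $X\in[\fk,\fk]$. By Lemma \ref{nilpotent}, $X^nM=0$ for some $n$. In the orthogonal and symplectic cases, an eigenvector of the skew operator $X$ with nonzero eigenvalue would be isotropic and orthogonal to $M$. It would then lie in $M$, which is impossible. So in all cases $X$ is nilpotent on $V$, and $\fk$ is solvable by Engel's theorem.

By Propositions \ref{existence} and \ref{isotropic}, applied to $\g=\s$, every locally solvable subalgebra of $\s$ lies in some $\St_\F$. By Proposition \ref{unique}, no $\St_\F$ is properly contained in another. So the $\St_\F$ are precisely the maximal locally solvable subalgebras. The second assertion follows from Proposition \ref{unique} and the remark on twins above.
\end{proof}

\subsection{General case}

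Write $\n_\g(\fc)$ for the normalizer of $\fc$ in $\g$. The first paragraph of the proof below follows \cite[Proposition 4.17]{D}. The new point is that every Borel subalgebra of $\g$ arises as such a normalizer.

\begin{thm}\label{correspondence}
For every root-reductive Lie algebra $\g$, the map $\fb\mapsto\fb\cap[\g,\g]$ is a bijection from the Borel subalgebras of $\g$ to the Borel subalgebras of $[\g,\g]$. Its inverse is $\fc\mapsto\n_\g(\fc)$.
\end{thm}

\begin{proof}
Let $\fc$ be a Borel subalgebra of $[\g,\g]$. If $X\in[\g,\g]$ normalizes $\fc$, then $\fc+\C X$ is locally solvable, so $X\in\fc$. Hence $\n_\g(\fc)\cap[\g,\g]=\fc$, and $\n_\g(\fc)$ is locally solvable because its commutator subalgebra lies in $\fc$. A locally solvable subalgebra containing $\n_\g(\fc)$ meets the ideal $[\g,\g]$ exactly in $\fc$, and therefore normalizes $\fc$. Thus $\n_\g(\fc)$ is a Borel subalgebra of $\g$.

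Conversely, let $\fb$ be a Borel subalgebra of $\g$. We find in each $\s_m$ a Borel subalgebra $\fc_m$ normalized by $\fb$. If $\s_m$ is finite-dimensional, then $\fb$ acts on it through a solvable algebra of inner derivations, and we take for $\fc_m$ a Borel subalgebra containing that algebra. Otherwise, $\fb$ stabilizes an $\s_m$-flag in $V_m$ by Propositions \ref{existence} and \ref{isotropic}. We take for $\fc_m$ its stabilizer in $\s_m$, which is Borel by Theorem \ref{simple}.

The subalgebra $\fc:=\bigoplus_m\fc_m$ is Borel in $[\g,\g]$, since a locally solvable subalgebra of $[\g,\g]$ containing it must project onto $\fc_m$ in each $\s_m$. By construction $\fb\subset\n_\g(\fc)$. The maximality of $\fb$ gives $\fb=\n_\g(\fc)$, and therefore $\fb\cap[\g,\g]=\fc$.
\end{proof}

Theorems \ref{simple} and \ref{correspondence} together classify the Borel subalgebras of all root-reductive Lie algebras.

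\end{document}
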